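\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathfrak g}
\newcommand{\sd}{\mathsf d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The kinetic Fokker-Planck equation for the principal chiral chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the kinetic Langevin dynamics and randomized Hamiltonian Monte Carlo for a chain of $L$ spins in a compact simple Lie group, such as the $O(4)$ model, at a large inverse temperature $\beta$. For $\beta\le L\le \exp(\beta^{1/3})$ and every friction $\gamma$, we prove that the $L^2$ relaxation time is of exact order $\gamma^{-1}+\gamma\beta$. The optimal friction thus gives the dynamical exponent $z=1$. Equivalently, the lattice stochastic wave map equation converges exponentially to equilibrium, at a rate independent of the mesh and of the volume. The potential is far from semiconvex on the scale of the spectral gap. We replace Bochner's formula by Lyapunov type inequalities and an estimate for a Dirac operator built from Killing fields.
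\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group whose Lie algebra $\g$ is simple, endowed with a bi-invariant metric. The principal chiral chain consists of spins $g_1,\dots,g_L\in G$ with the energy
\[
V(g)=\beta\sum_{i=1}^{L-1}S(U_i),\qquad U_i=g_{i+1}g_i^{-1},
\]
where $S$ is a class function, typically $S(U)=\re\tr(I-U)$. Define the current $J(U)\in\g$ by $\langle J(U),e\rangle=\frac{\dd}{\dd t}|_{t=0}S(e^{te}U)$, and set $J_i=J(U_i)$, $J_0=J_L=0$. This paper deals with the system
\begin{equation}\label{sde}
\left\{
\begin{aligned}
\dd g_i&=v_ig_i\,\dd t,\\
\dd v_i&=\beta(J_i-J_{i-1})\,\dd t-\gamma v_i\,\dd t+\sqrt{2\gamma}\,\dd B_i,
\end{aligned}
\right.
\end{equation}
driven by independent Brownian motions $B_i$ in $\g$. Its equilibrium is $\mu=m\otimes\nu$, where $\dd m\propto e^{-V}\dd g$ and $\nu$ is the standard Gaussian measure on $\g^L$. At low temperature the correlation length is of order $\beta$, and spin waves travel at a speed of order $\sqrt\beta$. The overdamped dynamics needs a time of order $\beta$ to relax. The question is whether \eqref{sde} relaxes in the time $\sqrt\beta$ that a wave takes to cross one correlation length.

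In lattice field theory this asks whether Hybrid Monte Carlo \cite{DKPR} has dynamical exponent $z=1$ instead of $z=2$. It does for free fields \cite{KP}, but L\"uscher and Schaefer \cite{LS} argued that interactions can destroy the gain. In the language of hypocoercivity \cite{Villani,DMS}, it asks whether the square root acceleration, which is the best possible one \cite{EL1}, is attained. Cao, Lu and Wang \cite{CLW}, building on \cite{AAMN}, proved a rate of order $\kappa\gamma/(\sqrt\kappa+R+\gamma)^2$ when $m$ has spectral gap $\kappa$ and $\nabla^2V\ge-R^2$; see \cite{EL2} for manifolds. Here $\kappa\asymp\beta^{-1}$ and $R^2\asymp\beta$. This bounds the optimal relaxation time by $\beta^{3/2}$, which only gives $z\le2$. Recently Barashkov, Di Ges\`u and Laarne \cite{BDL} asked whether the acceleration persists for singular models of stochastic quantization. They replaced semiconvexity by tail bounds on the lowest eigenvalue of $\nabla^2V$, and obtained acceleration for weakly coupled scalar fields in a fixed volume. The sine-Gordon model is also treated by Li and Lu \cite{LL}. These works concern flat targets. For curved targets, relaxation estimates are known for the overdamped dynamics \cite{CWZZ,COS}, but we are not aware of any for the kinetic one on the scale of the correlation length. We answer the question positively, with matching upper and lower bounds.

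A second motivation is the continuum limit. Put $x=i/\beta$, measure time in units of $\sqrt\beta$, and take $\gamma=\gamma_0/\sqrt\beta$. Then \eqref{sde} is a discretization, with mesh $1/\beta$, of the stochastic wave map equation
\begin{equation}\label{swm}
\partial_t(\partial_tg\,g^{-1})-\partial_x(\partial_xg\,g^{-1})+\gamma_0\,\partial_tg\,g^{-1}=\sqrt{2\gamma_0}\,\dot W
\end{equation}
on an interval of length $L/\beta$, where $\dot W$ is a space-time white noise. The equilibrium law of $g$ is Brownian motion on $G$. Undamped wave maps with such data are studied in \cite{BLS,Br}. Our theorem gives the rate $c\min(\gamma_0,\gamma_0^{-1})$, whatever the mesh and the length.

The difficulty is that $\nabla^2V$ contains a term linear in the current, which becomes a white noise in this limit. Following \cite{AAMN,CLW}, we have to solve a divergence equation with a bound on the symmetric derivative of the solution. The usual solution is a gradient, and Bochner's formula then brings in the singular term. We take instead the component of degree one of the resolvent of a Dirac operator. This operator resembles Witten's \cite{Witten}, but it is written in a frame of Killing fields, as in \cite{Kostant}, and its differential does not square to zero. In its square, the singular part of the Hessian cancels against the commutators of the frame. What remains is controlled by Lyapunov type inequalities.

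Section 2 states the results, and Section 3 reduces the convergence to a static inequality. Section 4 collects the Lyapunov type inequalities. The Dirac operator is studied in Section 5, and the static inequality is proved in Section 6. Section 7 shows that the rate is optimal.

\section{Main results}

\subsection{Framework}
We make two assumptions on the interaction.

\medskip\noindent\textbf{(A1)} \emph{$S$ is a smooth class function on $G$. It attains its minimum only at the identity, where its Hessian equals the metric.}

\medskip\noindent\textbf{(A2)} \emph{At every other critical point, the Hessian of $S$ has a negative eigenvalue.}

\medskip
The constants $c,C>0$ depend only on $G$ and $S$. We always assume that
\begin{equation}\label{range}
\beta\ge\beta_0,\qquad \beta\le L\le\exp(\beta^{1/3}),
\end{equation}
where $\beta_0$ is a large constant of the same kind.

For $\xi\in\g^L$, let $\partial_\xi$ be the derivative along the flow $g_i\mapsto e^{t\xi_i}g_i$. This is a Killing field, and its flow lines are geodesics. Fix an orthonormal basis $(e_a)$ of $\g$. The structure constants $c_{abc}=\langle[e_a,e_b],e_c\rangle$ are totally antisymmetric. For $\alpha=(i,a)$, we write $\partial_\alpha$ for the field with $\xi_i=e_a$ and $\xi_j=0$ for $j\ne i$. Its adjoint in $L^2(m)$ is $\partial_\alpha^*=-\partial_\alpha+\partial_\alpha V$. We set
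\[
\nabla f=(\partial_\alpha f)_\alpha,\qquad \nabla^*X=\sum_\alpha\partial_\alpha^*X_\alpha,\qquad
\sym\nabla X=\tfrac12(\partial_\alpha X_\sigma+\partial_\sigma X_\alpha)_{\alpha,\sigma}.
\]
Vectors and matrices carry the Euclidean norm, and $\|\cdot\|$ is the $L^2$ norm at equilibrium.

Let $\Pi$ be the average over $v$ with respect to $\nu$, and let $T=\sum_\alpha(v_\alpha\partial_\alpha-\partial_\alpha V\,\partial_{v_\alpha})$. We treat together the generators
\[
\cL=T+\gamma(\Delta_v-v\cdot\nabla_v)\qquad\text{and}\qquad\cL=T+\gamma(\Pi-1).
\]
The first is that of \eqref{sde}. The second is that of randomized Hamiltonian Monte Carlo. The semigroup $P_t=e^{t\cL}$ solves the kinetic equation $\partial_tf=\cL f$. Its relaxation time $t_{\rm rel}$ is the first time at which its norm on centered functions of $L^2(\mu)$ is at most $1/2$.

\subsection{Main results}

\begin{thm}\label{main}
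Assume \textup{(A1)}, \textup{(A2)} and \eqref{range}. For both dynamics, every $\gamma>0$ and every $f\in L^2(\mu)$,
\begin{equation}\label{decay}
\|P_tf-\mu(f)\|\le 2\exp\Big(-c\min\Big\{\gamma,\frac1{\gamma\beta}\Big\}\,t\Big)\|f-\mu(f)\|.
\end{equation}
Moreover $c(\gamma^{-1}+\gamma\beta)\le t_{\rm rel}\le C(\gamma^{-1}+\gamma\beta)$. In particular $\inf_\gamma t_{\rm rel}\asymp\sqrt\beta$.
\end{thm}

The main step is an inequality of Lions type. For $h\in L^2(m)$, define
\[
\|h\|_*=\sup\big\{|\langle h,\nabla^*X\rangle|:\ X\in H^1(m;\g^L),\ \|\sym\nabla X\|+\beta^{-1/2}\|X\|\le1\big\}.
\]

\begin{thm}\label{lions}
Assume \textup{(A1)}, \textup{(A2)} and \eqref{range}. Every centered $h\in L^2(m)$ satisfies $\|h\|\le C\|h\|_*$.
\end{thm}

\subsection{Examples}
Identify $G=SU(2)$ with the unit quaternions and take $S(U)=1-\re U$. Then $V=\beta\sum_i(1-g_i\cdot g_{i+1})$ is the classical $O(4)$ chain on $\mathbb S^3$. The only critical point besides the identity is the maximum $-1$.

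Up to the normalization of the metric, the Wilson action $\re\tr(I-U)$ also satisfies the assumptions on $SO(n)$, for $n=3$ or $n\ge5$, and on $SU(3)$. On $SO(n)$ the other critical points are symmetric matrices, and $S$ decreases to second order under a rotation in their $(-1)$-eigenspace. On $SU(3)$ they are the maxima $e^{\pm2\pi \mathrm i/3}I$ and the conjugates of ${\rm diag}(-1,-1,1)$, which are saddles.

\section{Hypocoercivity from the Lions inequality}

We deduce \eqref{decay} from Theorem \ref{lions}. Step 1 is the usual test function argument \cite{DMS,CLW}. For the general relation between bounds on $\cL^{-1}$ and relaxation times, see \cite{EL3}. Both dynamics satisfy
\begin{equation}\label{diss}
-\langle f,\cL f\rangle\ge\gamma\|f-\Pi f\|^2,\qquad P_t^*=\mathsf RP_t\mathsf R,
\end{equation}
where $\mathsf Rf(g,v)=f(g,-v)$.

\emph{Step 1.} Let $X(g)$ be smooth and $\psi=v\cdot X$. For both generators,
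\[
\cL^*\psi=\nabla^*X-\sum_{\alpha,\sigma}(v_\alpha v_\sigma-\delta_{\alpha\sigma})\partial_\alpha X_\sigma-\gamma\psi .
\]
The last two terms belong to the kernel of $\Pi$. Their norms are $\sqrt2\|\sym\nabla X\|$ and $\gamma\|X\|$. Take the scalar product with a centered $f$ in the domain of $\cL$, and put $\tau=\sqrt\beta$. We obtain
\[
\|\Pi f\|_*\le(\sqrt2+\gamma\tau)\|f-\Pi f\|+\tau\|\cL f\|.
\]
By Theorem \ref{lions},
\begin{equation}\label{static}
\|f\|\le C(1+\gamma\tau)\|f-\Pi f\|+C\tau\|\cL f\|.
\end{equation}

\emph{Step 2.} Let $f$ be centered. Write $f_t=P_tf$, $e(t)=\|f_t-\Pi f_t\|$ and $\delta^2=\|f\|^2-\|f_\tau\|^2$. By \eqref{diss}, the mean of $e$ over $[0,\tau]$ is at most $\delta(\gamma\tau)^{-1/2}$.

Let $t\le\tau$. Since $0\le P_{t/2}^*P_{t/2}\le1$, we have $\|f-P_{t/2}^*f_{t/2}\|\le\delta$. Also $P_{t/2}^*=\mathsf RP_{t/2}\mathsf R$ and $\|\mathsf Rf_s-f_s\|\le2e(s)$. Hence
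\[
\|f-f_t\|\le\delta+2e(t/2)+2e(t).
\]
Fix a probability density $w\in C_c^\infty(0,1)$ and set $\bar f=\int w(s)f_{\tau s}\,\dd s$. Then $\tau\cL\bar f=\int w'(s)(f-f_{\tau s})\,\dd s$. It follows that
\[
\|f-\bar f\|+\tau\|\cL\bar f\|\le C\delta\big(1+(\gamma\tau)^{-1/2}\big),\qquad\|\bar f-\Pi\bar f\|\le C\delta(\gamma\tau)^{-1/2}.
\]
Applying \eqref{static} to $\bar f$ gives $\delta^2\ge c\min\{\gamma\tau,(\gamma\tau)^{-1}\}\|f\|^2$. Iterating over intervals of length $\tau$ proves \eqref{decay}, and with it the upper bound on $t_{\rm rel}$.

\section{Lyapunov type inequalities}

\subsection{Derivatives of the potential}
For a sequence $\xi$ indexed by the sites, we write $\xi_i'=\xi_{i+1}-\xi_i$ for $1\le i<L$. Let $H(U)e=\frac{\dd}{\dd t}|_{t=0}J(e^{te}U)$ and $H_i=H(U_i)$. The symmetric part of $H$ is the Hessian of $S$. As $S$ is a class function, we have $S(AUB)=S(BAU)$ and $J(AUA^{-1})=\Ad_AJ(U)$. Therefore
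\begin{equation}\label{der}
\partial_\xi V=\beta\sum_i\langle J_i,\xi_i'\rangle,\qquad
\partial_\eta\partial_\xi V=\beta\sum_i\big\langle H_i\eta_i'+[\eta_i,J_i],\xi_i'\big\rangle .
\end{equation}
We also have $[\partial_\eta,\partial_\xi]=-\partial_{[\eta,\xi]}$. Taking $\eta=\xi$ in \eqref{der},
\begin{equation}\label{hess}
\partial_\xi^2V=\beta\sum_i\langle H_i\xi_i',\xi_i'\rangle-\beta\sum_i\langle J_i,[\xi_i,\xi_{i+1}]\rangle\ge-C\beta|\xi|^2 .
\end{equation}

Expanding $\|\partial_\xi f-\frac12f\partial_\xi V\|^2\ge0$ and integrating by parts, we find
\begin{equation}\label{lyap}
\int\Big(\frac14(\partial_\xi V)^2-\frac12\partial_\xi^2V\Big)f^2\,\dd m\le\|\partial_\xi f\|^2 .
\end{equation}
This is the Lyapunov inequality of \cite{BBCG} in a single direction. As in \cite{GLWZ}, we use it for a few coordinates at a time, which makes the constants independent of the size of the system. All inequalities of this section extend to Hilbert valued $f$ by summation.

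Two kinds of directions will be used. If $\xi_i=t_ie$ with $t$ real and $e\in\g$ fixed, the bracket in \eqref{hess} vanishes. Summing \eqref{lyap} over $e=e_a$ gives
\begin{equation}\label{shift}
\beta\int\Big|\sum_jt_j'J_j\Big|^2f^2\,\dd m\le C\beta^{-1}|t|^2\|\nabla f\|^2+C|t'|^2\|f\|^2 .
\end{equation}
This controls differences of currents, but not a constant current.

A large constant current is unstable in helical directions. Let $I$ be an interval of $n\ge4$ sites. Let $\zeta$ be the distance to $\mathbb Z\setminus I$, normalized by $\sum_j\zeta_j\zeta_{j+1}=1$. Then $\zeta\le Cn^{-1/2}$ and $|\zeta'|\le C/n$. The average $J_I=\sum_j\zeta_j\zeta_{j+1}J_j$ depends only on the spins in $I$. For unit vectors $a,b\in\g$ and $|p|\le\pi/2$, put $\xi_j=\zeta_j(a\cos pj+b\sin pj)$. Then $|\xi|\le C$ and $[\xi_j,\xi_{j+1}]=\zeta_j\zeta_{j+1}\sin p\,[a,b]$. By \eqref{hess},
\begin{equation}\label{helix}
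\partial_\xi^2V\le C\beta(p^2+n^{-2})-\beta\sin p\,\langle J_I,[a,b]\rangle .
\end{equation}
Since $\g$ is simple, the brackets $[e_a,e_b]$ span $\g$.

\subsection{Averaged currents}
Let $\mathsf D$ denote the map $\xi\mapsto\xi'$ on real sequences. For $0<\ell\le L$, set
\[
\mathsf G_0=(\ell^{-2}+\mathsf D^*\mathsf D)^{-1},\qquad\mathsf G_1=(\ell^{-2}+\mathsf D\mathsf D^*)^{-1}.
\]
These are the Neumann Green function on sites and the Dirichlet Green function on bonds, and $\mathsf D\mathsf G_0=\mathsf G_1\mathsf D$. We have the standard bounds
\begin{equation}\label{green}
\mathsf G_0(j,j)\le C\ell,\qquad 0\le\mathsf G_1(i,j)\le C\ell\, e^{-c|i-j|/(1+\ell)},\qquad \ell^{-2}\sum_j\mathsf G_1(i,j)\le1 .
\end{equation}
Define $\bar J_i=\ell^{-2}\sum_j\mathsf G_1(i,j)J_j$. It is essential in the next lemma that the coefficient of the gradient can be made small.

\begin{lem}\label{current}
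Let $0<\delta\le c$ and $\ell=\delta\beta$. For every bond $i$ and every $f\in H^1(m)$,
\[
\beta\int|\bar J_i|^2f^2\,\dd m\le C\delta\|\nabla f\|^2+C\delta^{-4}\beta^{-1}\|f\|^2 .
\]
\end{lem}

\begin{proof}
Since $\bar J_i$ is bounded, we may assume $n=\lfloor\delta^2\beta\rfloor\ge4$. Let $n_0=\lceil1/\delta\rceil$. As $L\ge\beta$, there are disjoint intervals $I_0,\dots,I_{n_0}$ of $n$ sites, all within distance $C\ell$ of $i$. Let $w=\ell^{-2}\sum_j\mathsf G_1(i,j)\le1$.

Each of the differences $\bar J_i-wJ_{I_0}$ and $J_{I_r}-J_{I_0}$ has weights of sum zero. It can thus be written as $\sum_jt_j'J_j$ with $t_1=t_L=0$. By \eqref{green}, $|t|^2\le C\ell$ and $|t'|^2\le C/n$. By \eqref{shift}, these differences satisfy the stated inequality. It remains to treat $y=\langle J_{I_0},[a,b]\rangle$, where $a,b$ are two basis vectors.

Define $p$ by $\sin p=c_0y$, with $c_0$ a small constant. For $r\ge1$, let $\xi$ be the helix on $I_r$ with this value of $p$. The number $p$ depends only on the spins in $I_0$, and $\partial_\xi$ does not move them. So \eqref{lyap} holds for this $\xi$, after conditioning on these spins. By \eqref{helix}, if $c_0$ is small enough,
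\[
-\partial_\xi^2V\ge c\beta y^2-C\beta|J_{I_r}-J_{I_0}|^2-C\beta n^{-2}.
\]
Writing $\nabla_I$ for the gradient in the spins of $I$, we get
\[
\beta\int y^2f^2\,\dd m\le C\|\nabla_{I_r}f\|^2+C\beta\int|J_{I_r}-J_{I_0}|^2f^2\,\dd m+C\delta^{-4}\beta^{-1}\|f\|^2 .
\]
Average over $1\le r\le n_0$. The intervals being disjoint, the first term contributes at most $C\delta\|\nabla f\|^2$.
\end{proof}

\subsection{Large increments}
Let $|U|$ be the distance from $U$ to the identity. Fix $\vartheta>0$ so small that the ball $\{|U|\le2\vartheta\}$ is geodesically convex and the Hessian of $S$ is at least $1/2$ on it. Put
\[
\cB=\{\max_i|U_i|\ge\vartheta\}.
\]

\begin{lem}\label{bad}
For every $f\in H^1(m)$, we have $\beta\|\one_\cB f\|^2\le C\|\nabla f\|^2+\beta^{-3}\|f\|^2$.
\end{lem}

\begin{proof}
\emph{Step 1.} By (A2) and compactness, there is $c_1>0$ such that every $U$ with $|U|\ge\vartheta/2$ satisfies one of two conditions:
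\begin{enumerate}
\item $\langle H(U)e,e\rangle\le-c_1$ for some unit vector $e$;
\item $|J(U)|\ge c_1$.
\end{enumerate}
Let $n$ be a large constant and let $W_i$ be the set of sites within distance $n$ of the bond $i$. We claim that, at each configuration with $|U_i|\ge\vartheta/2$, some $\xi$ supported in $W_i$ satisfies $\partial_\xi V\neq0$ or $\partial_\xi^2V<0$.

Since $L$ is large, $W_i$ contains $n$ sites on at least one side of the bond. In case (1), take $\xi=te$, where $t$ vanishes on the other side, has a jump of size $1$ across the bond $i$, and returns linearly to $0$ over these $n$ sites. Then $\partial_\xi^2V\le\beta(-c_1+C/n)<0$.

In case (2), suppose that all first derivatives in $W_i$ vanish. By \eqref{der}, $J_j=J_i$ on the bonds of $W_i$. Choose $a,b$ with $\langle J_i,[a,b]\rangle\ge c$. Then \eqref{helix} gives $\partial_\xi^2V<0$, for a small constant $p>0$ and $n$ large. This proves the claim.

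\emph{Step 2.} The derivatives of $V/\beta$ along such $\xi$ involve a bounded number of spins and do not depend on $\beta$. Up to translation, $W_i$ has finitely many shapes. So $\{|U_i|\ge\vartheta/2\}$ is covered by a bounded number of open sets, defined by these spins, on each of which a fixed $\xi$ satisfies
\[
\tfrac14(\partial_\xi V)^2-\tfrac12\partial_\xi^2V\ge c\beta\qquad(\beta\ge\beta_0).
\]
Apply \eqref{lyap} together with a partition of unity independent of $\beta$. The localization error is at most $C\|f\|^2$, and it is absorbed. We obtain
\begin{equation}\label{local}
\beta\|f\|^2\le C\|\nabla_{W_i}f\|^2\qquad\text{if $f$ is supported in }\{|U_i|\ge\vartheta/2\}.
\end{equation}

\emph{Step 3.} Let $\chi_0(U)$ be a cutoff equal to $0$ for $|U|\le\vartheta/2$ and to $1$ for $|U|\ge3\vartheta/4$. The Agmon weight $\psi=\chi_0\exp(-c_2\sqrt\beta\,(\vartheta-|U|)_+)$ satisfies
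\[
|\nabla\psi|^2\le Cc_2^2\beta\psi^2+Ce^{-c_2\vartheta\sqrt\beta/2}.
\]
Apply \eqref{local} to $\psi(U_i)f$, with $c_2$ a small constant. This yields
\[
\beta\|\one_{|U_i|\ge\vartheta}f\|^2\le C\|\nabla_{W_i}f\|^2+Ce^{-c\sqrt\beta}\|f\|^2 .
\]
We sum over $i$ and use $L\le\exp(\beta^{1/3})$.
\end{proof}

\subsection{The Poincar\'e inequality}
Under $m$, the spin $g_1$ is uniform and the $U_i$ are independent of it and of each other, with law $\rho\propto e^{-\beta S}\dd U$. By Schur's lemma $\int\Ad_U\dd\rho=\lambda I$ for a real number $\lambda$. Laplace's method gives $1-\lambda\asymp\beta^{-1}$.

The next proof is a discrete form of the damped gradient argument of \cite{FM,CWZZ}.

\begin{lem}\label{poinc}
For every $f\in H^1(m)$, we have $\Var_m(f)\le C\beta\|\nabla f\|^2$.
\end{lem}

\begin{proof}
\emph{Step 1.} We first show that $\rho$ has Poincar\'e constant at most $C/\beta$, a known type of result (compare \cite{MS}). By the Bakry-\'Emery criterion, this is true for the restriction of $\rho$ to the ball $O=\{|U|\le2\vartheta\}$. By (A2), Step 2 of the previous proof applies on $G$ itself. It gives $\beta\rho(f^2)\le C\rho(|\nabla f|^2)$ for $f$ supported in $\{|U|\ge\vartheta\}$. Now let $f$ have mean zero on $O$, and apply this to $f$ times a cutoff equal to $1$ outside $O$. The error is at most $C\rho(f^2\one_O)$, which is controlled by the inequality on $O$.

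\emph{Step 2.} Let $\cF_i=\sigma(g_1,\dots,g_i)$ and $f_i=\EE[f|\cF_i]$. Write $\nabla_i$ for the gradient in $g_i$, and put $A_i=\nabla_if_i$, $A_{L+1}=0$. By Step 1 and the Poincar\'e inequality on $G$,
\begin{equation}\label{mart}
\Var_m(f)\le C\|A_1\|^2+C\beta^{-1}\sum_{i\ge2}\|A_i\|^2 .
\end{equation}
Given $\cF_i$, the spin $g_{i+1}$ has the law of both $g_iU$ and $Ug_i$, where $U$ has law $\rho$. Differentiate $f_i=\EE[f_{i+1}|\cF_i]$ with each representation and take the mean of the two results. We find
\[
A_i=\EE[\nabla_if|\cF_i]+\EE[Z_iA_{i+1}|\cF_i],\qquad Z_i=\tfrac12(I+\Ad_{U_i}^{-1}).
\]
The matrix $Z_i$ is independent of $\cF_i$, and $\EE[Z_iZ_i^{\mathsf T}]=\frac{1+\lambda}2I$. The Cauchy-Schwarz inequality gives
\[
\|A_i\|\le\|\nabla_if\|+(1-c/\beta)\|A_{i+1}\|.
\]
Hence $\|A_1\|^2\le C\beta\|\nabla f\|^2$ and $\sum_i\|A_i\|^2\le C\beta^2\|\nabla f\|^2$. We conclude with \eqref{mart}.
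\end{proof}

\section{A Dirac operator}

We now consider functions $\omega$ on $G^L$ with values in the complexified exterior algebra of $\g^L$. The component of degree $k$ is $\omega_k$. Let $\theta_\alpha^*$ be the exterior multiplication by the basis vector $\alpha$, and let $\theta_\alpha$ be its adjoint. They satisfy $\theta_\alpha\theta_\sigma^*+\theta_\sigma^*\theta_\alpha=\delta_{\alpha\sigma}$, and $N=\sum_\alpha\theta_\alpha^*\theta_\alpha$ is the degree. Derivatives act on each coefficient. Define
\[
\sd=\sum_\alpha\theta_\alpha^*\partial_\alpha,\qquad \sd^*=\sum_\alpha\theta_\alpha\partial_\alpha^*,\qquad D=\sd+\sd^* .
\]
The operator $D$ is symmetric and elliptic of first order on a compact manifold. It is therefore self-adjoint with domain $H^1(m)$. We have $(D\omega)_0=\nabla^*\omega_1$. Note that $\sd$ is not the exterior derivative, and $\sd^2\ne0$.

Put $X_{ia}=\theta_{ia}\omega$ and $X_i=(X_{ia})_a$. If $\omega$ has degree $k$, then
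\begin{equation}\label{number}
\sum_i\|X_i\|^2=k\|\omega\|^2,\qquad\sum_i\|\nabla X_i\|^2=k\|\nabla\omega\|^2 .
\end{equation}
With $\|X'\|^2=\sum_i\|X_i'\|^2$, we introduce three quadratic forms, each additive over degrees:
\begin{gather*}
\cQ(\omega)=\|\sd\omega\|^2+\|\sd^*\omega\|^2,\qquad \cE(\omega)=\|\nabla\omega\|^2+\beta\|X'\|^2,\\
\cR(\omega)=\beta^{-1}\|N^3\omega\|^2+\beta^{-3}\|\omega\|^2 .
\end{gather*}
Finally let $\chi:G^L\to[0,1]$ be a Lipschitz function of $\max_i|U_i|$, which vanishes outside $\cB$ and equals $1$ when this maximum is at least $2\vartheta$. We choose it so that $|\nabla\chi|\le C\one_\cB$. By density, $\omega$ may be assumed smooth in the estimates of this section.

The following lemma contains the cancellation on which the proof rests.

\begin{lem}\label{garding}
We have $\cQ(\omega)\ge\frac14\cE(\omega)-C_1\beta\|\chi N^{1/2}\omega\|^2-C\cR(\omega)$ for a constant $C_1$.
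\end{lem}

\begin{proof}
We may assume that $\omega$ has degree $k\ge1$, the case $k=0$ being trivial.

\emph{Step 1.} The anticommutation relations give
\[
\sd^*\sd+\sd\sd^*=\nabla^*\nabla+\sum_{\alpha,\sigma}\theta_\alpha^*\theta_\sigma[\partial_\alpha,\partial_\sigma^*].
\]
Moreover $[\partial_\eta,\partial_\xi^*]=\partial_{[\eta,\xi]}+\partial_\eta\partial_\xi V$. We sum over repeated Lie algebra indices. By \eqref{der},
\[
\cQ(\omega)=\|\nabla\omega\|^2+\beta\re\sum_i\langle H_iX_i',X_i'\rangle+\re Y,
\]
where
\begin{equation}\label{Y}
Y=\sum_{j=1}^Lc_{abc}\langle X_{ja},\partial_{jc}X_{jb}\rangle-\beta\sum_{i=1}^{L-1}c_{abc}\langle X_{ia},J_{ic}X_{ib}'\rangle .
\end{equation}
The symmetric part of $H_i$ is bounded, and it is at least $1/2$ wherever $\chi<1$. By \eqref{number},
\begin{equation}\label{Hterm}
\beta\re\sum_i\langle H_iX_i',X_i'\rangle\ge\tfrac\beta2\|X'\|^2-C_1\beta k\|\chi\omega\|^2 .
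\end{equation}

\emph{Step 2.} Let $\ell=\delta\beta$, with $\delta$ to be chosen. Write $\one_j$ for the indicator of the site $j$. Define real sequences
\[
t^i=\mathsf G_0(\one_{i+1}-\one_i)\quad(1\le i<L),\qquad t^0=t^L=0,\qquad s^j=\ell^{-2}\mathsf G_0\one_j .
\]
For a real sequence $t$, abbreviate $\partial_{t,c}=\partial_{te_c}$. From \eqref{der} and the definitions of $\mathsf G_0,\mathsf G_1$,
\begin{equation}\label{ts}
\beta J_{ic}=\partial_{t^i,c}V+\beta\bar J_{ic},\qquad t^{j-1}-t^j=\one_j-s^j .
\end{equation}
By \eqref{green},
\[
|t^i|^2\le\mathsf G_1(i,i)\le C\ell,\qquad |s^j|^2\le\ell^{-2}\mathsf G_0(j,j)\le C/\ell .
\]

Insert the first identity of \eqref{ts} in \eqref{Y} and integrate by parts with respect to $m$:
\[
\langle X_{ia},(\partial_{t^i,c}V)X_{ib}'\rangle=\langle\partial_{t^i,c}X_{ia},X_{ib}'\rangle+\langle X_{ia},\partial_{t^i,c}X_{ib}'\rangle .
\]
In the last term we sum by parts in $i$. There is no boundary term, because $t^0=t^L=0$. By the second identity of \eqref{ts},
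\[
\sum_i\langle X_{ia},\partial_{t^i,c}X_{ib}'\rangle=\sum_j\langle X_{ja},(\partial_{jc}-\partial_{s^j,c})X_{jb}\rangle-\sum_i\langle X_{ia}',\partial_{t^i,c}X_{i+1,b}\rangle .
\]
The term containing $\partial_{jc}$ cancels the first sum of \eqref{Y}. We are left with
\begin{align*}
Y={}&\sum_jc_{abc}\langle X_{ja},\partial_{s^j,c}X_{jb}\rangle-\beta\sum_ic_{abc}\langle X_{ia},\bar J_{ic}X_{ib}'\rangle\\
&+\sum_ic_{abc}\big(\langle X_{ia}',\partial_{t^i,c}X_{i+1,b}\rangle-\langle\partial_{t^i,c}X_{ia},X_{ib}'\rangle\big).
\end{align*}

\emph{Step 3.} We use $\|\partial_{t,c}F\|\le|t|\,\|\nabla F\|$ and \eqref{number}. The first sum is bounded by $Ck\ell^{-1/2}\|\omega\|\|\nabla\omega\|$, and the third by
\[
C\sqrt{k\ell}\,\|\nabla\omega\|\|X'\|\le C\sqrt{k\delta}\,\cE(\omega).
\]
For the second sum we apply Lemma \ref{current} to each $X_i$. It is bounded by
\[
\tfrac\beta8\|X'\|^2+C\beta\sum_i\big\||\bar J_i|X_i\big\|^2\le\tfrac\beta8\|X'\|^2+Ck\delta\|\nabla\omega\|^2+Ck\delta^{-4}\beta^{-1}\|\omega\|^2 .
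\]
Take $\delta=c/k$ with $c$ small. Then $|Y|\le\frac14\cE(\omega)+Ck^5\beta^{-1}\|\omega\|^2$. Together with \eqref{Hterm}, this proves the lemma.
\end{proof}

Although $\sd^2$ does not vanish, it is of lower order.

\begin{lem}\label{pair}
For every $\varepsilon>0$, we have $|\langle\sd\omega,\sd^*\omega\rangle|\le\varepsilon\cE(\omega)+C_\varepsilon\cR(\omega)$.
\end{lem}

\begin{proof}
Since $\sd^2=-\frac12\sum_ic_{abc}\theta_{ia}^*\theta_{ib}^*\partial_{ic}$,
\[
|\langle\sd^2\omega_{k-2},\omega_k\rangle|\le C\|\nabla\omega_{k-2}\|\Big(\sum_{j,a,b}\|\theta_{ja}\theta_{jb}\omega_k\|^2\Big)^{1/2}.
\]
For $0<\ell\le L$, any sequence $F$ in a Hilbert space satisfies
\[
\max_i\|F_i\|^2\le C\ell\sum_i\|F_i'\|^2+C\ell^{-1}\sum_i\|F_i\|^2 .
\]
Apply this to $F_i=\theta_{ia}\theta_{jb}\omega_k$, and sum over $j,a,b$. By \eqref{number},
\[
\sum_{j,a,b}\|\theta_{ja}\theta_{jb}\omega_k\|^2\le Ck\ell\beta^{-1}\cE(\omega_k)+Ck^2\ell^{-1}\|\omega_k\|^2 .
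\]
It suffices to take $\ell=c\varepsilon^2\beta/k$ and to sum over $k\ge2$.
\end{proof}

To compensate the negative term of Lemma \ref{garding}, we add a mass on the set $\cB$. Let
\[
M=\sqrt\beta\,\chi\,(N+K),\qquad K=C_1+4 .
\]

\begin{prop}\label{apriori}
For every $\omega\in H^1(m)$,
\[
\|\nabla\omega_0\|^2+\|\nabla\omega_1\|^2+\|M\omega_0\|^2\le C\Big(\|(D+\mathrm iM)\omega\|^2+\beta^{-1}\|\omega-\omega_0\|^2+\beta^{-3}\|\omega\|^2\Big).
\]
\end{prop}

\begin{proof}
\emph{Step 1.} Put $\mathcal Z(\omega)=\cQ(\omega)+\|M\omega\|^2$. As $(N+K)^2\ge4KN$, Lemma \ref{garding} gives
\begin{equation}\label{EZ}
\cE(\omega)\le4\mathcal Z(\omega)+C\cR(\omega).
\end{equation}
Expanding the square, we have
\[
\|(D+\mathrm iM)\omega\|^2\ge\mathcal Z(\omega)-2|\langle\sd\omega,\sd^*\omega\rangle|-2|\langle\omega,[\sd,M]\omega\rangle|.
\]
On degree $k$,
\[
[\sd,M]=-\sqrt\beta\,\chi\,\sd+\sqrt\beta\,(k+K)\sum_\alpha(\partial_\alpha\chi)\theta_\alpha^* .
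\]
The first term contributes at most $2K^{-1}\|M\omega\|\|\sd\omega\|\le\frac14\mathcal Z(\omega)$. The operator $\sum_\alpha(\partial_\alpha\chi)\theta_\alpha^*$ has pointwise norm $|\nabla\chi|\le C\one_\cB$. The second term therefore contributes at most
\begin{align*}
C\sqrt\beta\sum_{k\ge0}(k+1)\|\one_\cB\omega_k\|\|\one_\cB\omega_{k+1}\|
&\le\varepsilon\beta\|\one_\cB\omega\|^2+C_\varepsilon\|\one_\cB N\omega\|^2\\
&\le2\varepsilon\beta\|\one_\cB\omega\|^2+C_\varepsilon\beta^{-1}\|N^2\omega\|^2 .
\end{align*}
By Lemma \ref{bad}, this is at most $C\varepsilon\cE(\omega)+C_\varepsilon\cR(\omega)$. We use Lemma \ref{pair} and \eqref{EZ}, and choose $\varepsilon$ small. The result is
\begin{equation}\label{ZD}
\mathcal Z(\omega)\le2\|(D+\mathrm iM)\omega\|^2+C\cR(\omega).
\end{equation}

\emph{Step 2.} The remainder $\cR$ grows polynomially with the degree, so we introduce an exponential weight. For $\frac12\le q<1$, let $\tilde\omega=q^N\omega$. Then
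\[
(D+\mathrm iM)\tilde\omega=q^N(D+\mathrm iM)\omega+(1-q)\sd\tilde\omega+(1-q^{-1})\sd^*\tilde\omega .
\]
The last two terms have squared norm at most $C(1-q)^2\mathcal Z(\tilde\omega)$. Fix $q$ close enough to $1$. Applying \eqref{ZD} and \eqref{EZ} to $\tilde\omega$, we obtain
\[
\cE(\tilde\omega)+\|M\tilde\omega\|^2\le C\|(D+\mathrm iM)\omega\|^2+C\cR(\tilde\omega).
\]
The sequence $k^3q^k$ is bounded and vanishes at $k=0$. Thus $\|N^3\tilde\omega\|\le C\|\omega-\omega_0\|$. Keeping only the degrees $0$ and $1$ on the left gives the proposition.
\end{proof}

\section{Proof of Theorem \ref{lions}}

Let $h$ be real and centered, with $\|h\|=1$.

\emph{Step 1.} We show that
\begin{equation}\label{step1}
1\le C\big(\|h\|_*+\|\one_\cB h\|\big).
\end{equation}
Regard $h$ as a form of degree $0$. Since $D$ is self-adjoint and $M$ is bounded and nonnegative, there is $\omega\in H^1(m)$ such that
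\[
(D+\mathrm iM+\mathrm i\beta^{-1/2})\omega=h,\qquad\beta^{-1/2}\|\omega\|\le1 .
\]
Put $r=(D+\mathrm iM)\omega=h-\mathrm i\beta^{-1/2}\omega$. The components of positive degree give $\beta^{-1/2}\|\omega-\omega_0\|\le\|r\|$. By Proposition \ref{apriori},
\begin{equation}\label{omega}
\|\nabla\omega_0\|+\|\nabla\omega_1\|+\beta^{-1/2}\|\omega_1\|+\|M\omega_0\|\le C(\|r\|+\beta^{-1}).
\end{equation}

In degree $0$ we have $h=r_0+\mathrm i\beta^{-1/2}\omega_0$. Subtract the means and use Lemma \ref{poinc}:
\[
1\le\|r\|+C\|\nabla\omega_0\|\le C(\|r\|+\beta^{-1}).
\]
Hence $\|r\|\ge c$, and the right side of \eqref{omega} is at most $C\|r\|$.

On the other hand, $\re\langle r,\mathrm i\omega\rangle=\langle M\omega,\omega\rangle\ge0$. Therefore
\[
\|r\|^2\le\re\langle h,r\rangle=\re\langle h,\nabla^*\omega_1+\mathrm iM\omega_0\rangle\le C\big(\|h\|_*+\|\one_\cB h\|\big)\|r\|.
\]
Here we used \eqref{omega}, the definition of $\|h\|_*$ for the real and imaginary parts of $\omega_1$, and the fact that $M\omega_0$ vanishes outside $\cB$. This proves \eqref{step1}.

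\emph{Step 2.} It remains to bound $\|\one_\cB h\|$. On this set the crude estimate \eqref{hess} is sufficient. For $0<\varepsilon<1$, let $u=(\nabla^*\nabla+\varepsilon^2\beta)^{-1}h$. The spectral theorem gives
\[
\|\nabla^*\nabla u\|\le1,\qquad\varepsilon^2\beta\|u\|\le1,\qquad\varepsilon\sqrt\beta\,\|\nabla u\|\le1 .
\]
For $X=\nabla u$, the matrix $\sym\nabla X$ is the Riemannian Hessian of $u$. The Ricci curvature of $G^L$ is nonnegative. So Bochner's formula and \eqref{hess} give
\[
\|\sym\nabla X\|^2\le\|\nabla^*\nabla u\|^2+C\beta\|\nabla u\|^2\le C\varepsilon^{-2}.
\]
Consequently
\[
\|\nabla^*\nabla u\|^2\le\langle h,\nabla^*X\rangle\le C\varepsilon^{-1}\|h\|_* .
\]
By Lemma \ref{bad}, $\|\one_\cB\,\varepsilon^2\beta u\|^2\le C\varepsilon^2+\beta^{-4}$. As $h=\nabla^*\nabla u+\varepsilon^2\beta u$, we get
\[
\|\one_\cB h\|\le C(\|h\|_*/\varepsilon)^{1/2}+C\varepsilon+\beta^{-2}.
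\]
Insert this in \eqref{step1}. Fix $\varepsilon$ small, and increase $\beta_0$ if necessary. We conclude that $\|h\|_*\ge c$. \qed

\section{Optimality of the rate of convergence}

The following proposition completes the proof of Theorem \ref{main}.

\begin{prop}
For both dynamics, $t_{\rm rel}\ge c(\gamma^{-1}+\gamma\beta)$.
\end{prop}

\begin{proof}
By the semigroup property, $\int_0^\infty\|P_tf\|\,\dd t\le2t_{\rm rel}\|f\|$ for every centered $f$.

Take first the centered total energy $f=V+\frac12|v|^2-\mu(V+\frac12|v|^2)$. We have $Tf=0$, and $\cL f$ is $-2\gamma$ or $-\gamma$ times the centered kinetic energy. Since $g$ and $v$ are independent, $\|\cL f\|\le2\gamma\|f\|$. The identity $f=-\int_0^\infty P_t\cL f\,\dd t$ then gives $t_{\rm rel}\ge1/(4\gamma)$.

Take next $f=\sum_i\tr\Ad_{g_i}$. It is centered, and the covariance of the terms $i$ and $j$ equals $\lambda^{|i-j|}$. Since $L\ge\beta$ and $1-\lambda\le C/\beta$, we have
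\[
\|f\|^2\ge cL\beta,\qquad\|\nabla f\|^2\le CL .
\]
Put $s=4t_{\rm rel}$ and
\[
\phi=(s^{-1}-\cL)^{-1}\cL f=s^{-1}\int_0^\infty e^{-t/s}P_tf\,\dd t-f .
\]
Then $\|\phi\|\ge\|f\|/2$. The function $\cL f=v\cdot\nabla f$ lies in the kernel of $\Pi$, so \eqref{diss} gives
\[
s^{-1}\|\phi\|^2+\gamma\|\phi-\Pi\phi\|^2\le\|\nabla f\|\,\|\phi-\Pi\phi\| .
\]
Hence $\|\phi\|^2\le s\|\nabla f\|^2/(4\gamma)$, and $t_{\rm rel}\ge\gamma\|f\|^2/(4\|\nabla f\|^2)\ge c\gamma\beta$.
\end{proof}

\begin{rmq}
Consider the stationary solution of \eqref{sde} in the variables of \eqref{swm}. Let $F_1$ and $F_2$ be bounded continuous functions of finitely many values of $g$, taken respectively at times at most $0$ and at least $t$. By the Markov property and \eqref{decay},
\[
|{\rm Cov}(F_1,F_2)|\le2e^{-c\min(\gamma_0,1/\gamma_0)t}\sqrt{\Var(F_1)\Var(F_2)} .
\]
This inequality passes to every limit in finite dimensional distributions as $\beta\to\infty$. The limiting length may be any number at least $1$, or infinite, provided that \eqref{range} holds along the sequence. We do not address the uniqueness of these limits.
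\end{rmq}

\begin{rmq}
The upper bound on $L$ is used only to sum the local estimates in Lemma \ref{bad}, and we do not know whether it can be removed. The group structure is used throughout Section 5. In particular, the $O(n)$ chains with $n=3$ or $n\ge5$ are not covered.
\end{rmq}

\end{document}
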